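\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\At}{\operatorname{At}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{Pseudoconcavity of flag domains:\\ A proof without cycle spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
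Hayama, Huckleberry and Latif proved that a flag domain of a simple real Lie
group is pseudoconcave exactly when it is not holomorphically convex. A short
proof is given here. The isotropy algebras at the points of the base cycle span
a subalgebra of $\fg$. If it is proper, the domain is holomorphically convex.
Otherwise $\fg$ has a basis of vector fields each of which has a zero on the
cycle, and moving the cycle by the product of their flows sweeps out a
pseudoconcave neighborhood. The root-theoretic bound of these authors for the
degree of pseudoconcavity is recovered as well.
\end{abstract}

\section{Introduction}
Let $G$ be a connected complex semisimple Lie group, $Z=G/Q$ one of its flag
manifolds and $G_0\subset G$ a connected real form. A \emph{flag domain} is an
open $G_0$-orbit $D\subset Z$. We keep the standing assumptions of \cite{HHL}:
the Lie algebra $\fg_0$ is simple and $D\neq Z$. In particular neither $D$ nor
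$G_0$ is compact. Our purpose is to give a simpler proof of the main theorem of
that paper. We first recall the notions involved.

\subsection{Convexity and concavity}
\subsubsection{Generalities}
A complex manifold $X$ is \emph{holomorphically convex} if on each sequence
without accumulation points some $f\in\mathcal O(X)$ is unbounded. This is the
case if $X$ has a proper holomorphic map to a Stein manifold. As in \cite{Hu},
$X$ is called \emph{pseudoconvex} if it has a continuous exhaustion which is
plurisubharmonic outside a compact set. For concavity we use the variant of
Andreotti's notion \cite{A} which is adopted in \cite{HHL}.

\begin{definition}
A connected complex manifold $X$ is \emph{pseudoconcave of degree $d$} if there
is a non-empty open set $Y\Subset X$ with the following property. For each
$p\in\partial Y$ there is a holomorphic immersion $F:\Delta\to X$ of a closed
$d$-dimensional polydisk with $F(0)=p$ and $F(\partial\Delta)\subset Y$. For
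$d=1$ we say that $X$ is \emph{pseudoconcave}.
\end{definition}

\noindent
In this situation the maximum principle on the disks shows that a continuous
plurisubharmonic function attains its maximum over $\cl(Y)$ at a point of $Y$.
Applied to $|f|$ for $f\in\mathcal O(X)$, this gives $\mathcal O(X)=\CC$.

\subsubsection{The case of flag domains}
The result to be proved is the following.

\begin{theorem}[\cite{HHL}]\label{main}
The flag domain $D$ is pseudoconcave if and only if it is not holomorphically
convex.
\end{theorem}

\begin{corollary}[\cite{HHL}]\label{pcx}
The flag domain $D$ is pseudoconcave if and only if it is not pseudoconvex.
\end{corollary}

\noindent
The proof rests on two observations about the isotropy algebras $\fg_x$ at the
points $x$ of the base cycle $C\subset D$. First, their linear span $\fp$ is a
subalgebra, and if $\fp\neq\fg$ it defines the fibration which makes $D$
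holomorphically convex (\S\ref{background}). Second, if $\fp=\fg$, then every
element of $G$ near the identity is a product of exponentials, each of which
fixes a point of $C$. Deleting the last non-trivial factor shows that the
translates of $C$ at the boundary of a suitable neighborhood $Y$ reach into $Y$
(\S\ref{supporting}). The resulting disks lie in $\cl(Y)$, as the stricter
definition in \cite{Hu} requires.

The quantitative refinement of Theorem \ref{main} in \cite{HHL} is derived in
\S\ref{bound}. That section is not needed for the two statements above.

\section{Background on cycles and isotropy algebras}\label{background}
Let $K_0$ be a maximal compact subgroup of $G_0$ and $K\subset G$ its
complexification. Both are connected. Write $\fg=\fk\oplus\fs$ for the
complexified Cartan decomposition, so that $[\fs,\fs]\subset\fk$. Besides the
elementary theory of Borel and parabolic subgroups, we use four classical facts.

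\begin{itemize}
\item[(a)] There is a $K_0$-orbit $C\subset D$, the \emph{base cycle}, which is
also a $K$-orbit. It is a flag manifold of $K$, possibly a point
(\cite{W}; \cite[\S4.3]{FHW}).
\item[(b)] No closed subgroup lies strictly between $K_0$ and $G_0$. (The group
$K_0$ acts irreducibly on $\fg_0/\fk_0$ and is its own normalizer; see
\cite{He}.)
\item[(c)] If $G_0/K_0$ carries a $G_0$-invariant complex structure, then it is
a bounded symmetric domain \cite[Ch.~VIII]{He}, hence a Stein manifold.
\item[(d)] Each Borel subalgebra of $\fk$ contains a nilpotent element of
$[\fk,\fk]$ which lies in no other Borel subalgebra, namely a regular nilpotent
element \cite[\S3]{S}.
\end{itemize}

\noindent
We choose the base point $z$ of $Z$ in $C$, so that $Q=G_z$ and $\fq=\fg_z$.
The entire discussion is governed by the vector space
$$
\fp:=\sum_{x\in C}\fg_x\subset\fg\,.
$$

\begin{lemma}\label{span}
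The space $\fp$ is a subalgebra which contains $\fk$ and $\fq$.
\end{lemma}
\begin{proof}
It contains $\fq$, and it is $\Ad(K)$-invariant because $C$ is $K$-invariant.
Every element of $\fk$ lies in a Borel subalgebra of $\fk$, and the
corresponding Borel subgroup fixes a point of $C$. Hence $\fk\subset\fp$ and
$\fp=\fk\oplus(\fp\cap\fs)$. The assertion now follows from
$[\fk,\fp]\subset\fp$ and $[\fs,\fs]\subset\fk$.
\end{proof}

\begin{proposition}\label{convex}
If $\fp\neq\fg$, then $D$ has a proper holomorphic map onto a bounded symmetric
domain. In particular, $D$ is holomorphically convex and pseudoconvex.
\end{proposition}
\begin{proof}
By Lemma \ref{span}, $\fp$ is the Lie algebra of a parabolic subgroup $P$ which
contains $K$ and $Q$. Let $\pi:G/Q\to G/P$ be the projection. Since
$\fp\neq\fg=\fg_0+i\fg_0$, the group $P$ does not contain $G_0$, and (b) gives
$G_0\cap P=K_0$. Thus the open orbit $\pi(D)\subset G/P$ is $G_0/K_0$, which by
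(c) is a bounded symmetric domain. The fiber of the $G_0$-homogeneous bundle
$D\to G_0/K_0$ is $K_0.z=C$. It is compact, so the bundle map is proper.
\end{proof}

\noindent
The disks will come from the vector fields with a single zero which exist on
every flag manifold (cf.\ \cite{Ak}).

\begin{lemma}\label{curve}
For any two distinct points $x,y\in C$ there is a holomorphic immersion
$f:\CC\to C$ with $f(0)=x$ and $\lim_{s\to\infty}f(s)=y$.
\end{lemma}
\begin{proof}
Choose a Borel subalgebra $\fb\subset\fk_y$ of $\fk$ and $\eta\in\fb$ as in (d).
If the vector field $\eta$ vanishes at $w\in C$, then $\eta$ lies in a Borel
subalgebra of the parabolic algebra $\fk_w$, and this must be $\fb$. A Borel
subgroup of $K$ has only one fixed point in $C$, so $w=y$. In particular $\eta$
does not vanish at $x$, and $f(s):=\exp(s\eta).x$ is an immersion. Since $\eta$
is nilpotent, $f$ is algebraic and has a limit in $C$ as $s\to\infty$. This
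limit is fixed by the flow of $\eta$ and is therefore $y$.
\end{proof}

\section{Related results}
The dichotomy was conjectured by Huckleberry \cite{Hu}. He proved pseudoconcavity
for a class of flag domains by filling out a neighborhood of $C$ with cycles.
Further cases were treated by Hayama \cite{Ha}. The fibration in Proposition
\ref{convex} goes back to Wolf \cite{W}. In \cite{Hu}, and for general
homogeneous spaces in the work of Koll\'ar \cite{K}, it is constructed from
chains of translates of $C$; see also \cite{GRT}. Lemma \ref{span} obtains it
from a linear span.

The proof in \cite{HHL} takes place in the cycle space $\mathcal M_D$. It starts
from the known description of the flag domains with $\mathcal O(D)\neq\CC$ and
from the possible stabilizers of $C$ in $G$. It then distinguishes three cases
for the isotropy representation on the tangent space of $\mathcal M_D$, and
carries out a transversality argument at the boundary of a domain in
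$\mathcal M_D$. A second proof, due to Hong, Huckleberry and Seo \cite{HHS},
combines Snow's formula for the ampleness of homogeneous bundles with theorems
of Sommese and Fritzsche. It also yields negative eigenvalues of a Levi form,
which are not discussed here; see \cite{HS} for computations.

The proof of Theorem \ref{main} given here uses none of these ingredients. It
does retain from \cite{Hu,HHL} the idea of supporting cycles, and from
\cite{HHL} that of finding the disks on rational curves in these cycles. The
partial products in \S\ref{supporting} describe chains of cycles like those of
\cite{Hu,K}. As far as we know, what is new is the reduction to the single
alternative $\fp\neq\fg$ or $\fp=\fg$, together with the deletion argument of
\S\ref{deletion}. By contrast, \S\ref{bound} is a shortened form of the
transversality and linearization arguments of \cite{HHL}.

\section{Supporting cycles}\label{supporting}
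\subsection{Basic construction}\label{construction}
Suppose that $\fp=\fg$. Then there are a basis $\xi_1,\dots,\xi_m$ of $\fg$ and
points $x_1,\dots,x_m\in C$ with $\xi_j\in\fg_{x_j}$. For $t\in\CC^m$ put
$$
\varphi(t):=\exp(t_1\xi_1)\cdots\exp(t_m\xi_m)\in G\,.
$$
The differential of $\varphi$ at $0$ is an isomorphism and $C$ is compact. Hence,
for small $\varepsilon>0$, the map $\varphi$ is biholomorphic on a neighborhood
of the Euclidean ball $\{|t|\le\varepsilon\}$, and $\varphi(t).C\subset D$ for
$|t|\le\varepsilon$. Define
$$
B:=\{\varphi(t):|t|<\varepsilon\}\qquad\text{and}\qquad Y:=B.C\,.
$$
The orbit maps $G\to Z$ are open, so $Y$ is a connected open neighborhood of
$C$. Its closure is the compact subset $\cl(B).C$ of $D$.

\begin{theorem}\label{meets}
Every $p\in\partial Y$ lies on a cycle $g.C\subset\cl(Y)$ which meets $Y$.
\end{theorem}

\noindent
Before proving this we deduce the results stated in the introduction.

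\begin{proof}[Proof of Theorem \ref{main}]
If $D$ is pseudoconcave, then $\mathcal O(D)=\CC$. Being non-compact, $D$ is
then not holomorphically convex.

Conversely, if $D$ is not holomorphically convex, then $\fp=\fg$ by Proposition
\ref{convex}, and $Y$ is defined. Let $p\in\partial Y$. By Theorem \ref{meets}
there are $g\in G$ and $x,y\in C$ with $g.C\subset\cl(Y)$, $g.x=p$ and
$g.y\in Y$. Here $x\neq y$, because $p\notin Y$. With $f$ as in Lemma
\ref{curve}, the immersion $F(s):=g.f(s)$ maps $\CC$ into $\cl(Y)$, satisfies
$F(0)=p$, and tends to $g.y\in Y$ at infinity. Its restriction to a sufficiently
large disk $\{|s|\le R\}$ therefore has its boundary in $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pcx}]
If $\fp\neq\fg$, then $D$ is pseudoconvex and not pseudoconcave. If $\fp=\fg$,
then $D$ is pseudoconcave, and every continuous plurisubharmonic function on $D$
attains its maximum over the connected set $Y$ inside $Y$. Such a function is
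thus constant on $Y$, likewise on all $G_0$-translates of $Y$, and hence on $D$.
If an exhaustion $\rho$ were plurisubharmonic outside a compact set, then
$\max(\rho,c)$ would contradict this for large $c$.
\end{proof}

\subsection{Deleting the last factor}\label{deletion}
\begin{proof}[Proof of Theorem \ref{meets}]
Since $\cl(Y)=\cl(B).C$, we have $p\in\varphi(t).C\subset\cl(Y)$ for some $t$
with $|t|\le\varepsilon$. Here $t\neq0$, because $C\subset Y$. Let $j$ be the
last index with $t_j\neq0$, and let $t'$ be obtained from $t$ by replacing $t_j$
with $0$. Then $|t'|<\varepsilon$ and $\varphi(t)=\varphi(t')\exp(t_j\xi_j)$.
The last factor fixes $x_j$, and so
$$
\varphi(t).x_j=\varphi(t').x_j\in Y\,.\qedhere
$$
\end{proof}

\section{A lower bound on the pseudoconcavity}\label{bound}
We continue to assume that $\fp=\fg$. Now let $B\subset G$ be any non-empty open
set with smooth boundary such that $\cl(B).C$ is a compact subset of $D$, and
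put $Y:=B.C$. The set of \S\ref{construction} is an example. So are all the sets
$Y$ of \cite{HHL}, for which $B$ is the preimage, under the submersion
$g\mapsto g.C$, of a smoothly bounded relatively compact domain in
$\mathcal M_D$. As before $\cl(Y)=\cl(B).C$. Each $p\in\partial Y$ therefore
lies on a cycle $g.C$ with $g\in\partial B$, called a \emph{supporting cycle}
at $p$.

\subsection{Linearization}
For a non-zero $\lambda\in\fg^*$ which vanishes on $\fk$ let
$$
S_\lambda:=\{x\in C:\lambda(\fg_x)=0\}\,.
$$
The preimage of this set under the submersion $K\to C$, $k\mapsto k.z$, is
defined by the equations
\begin{equation}\label{equations}
\lambda(\Ad(k)\zeta)=0\,,\qquad\zeta\in\fq\,.
\end{equation}
Thus $S_\lambda$ is analytic, and $S_\lambda\neq C$ because $\fp=\fg$. The next
statement therefore shows that $Y$ is dense in every supporting cycle, which is
the supporting cycle theorem of \cite{HHL}.

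\begin{proposition}\label{dense}
For each supporting cycle $g.C$ there is such a $\lambda$ with
$g.(C\setminus S_\lambda)\subset Y$.
\end{proposition}
\begin{proof}
Near $g$ write $B=\{r<0\}$ with $dr(g)\neq0$. Define $\lambda\neq0$ by
$\operatorname{Re}\lambda(\xi)=\frac{d}{ds}\big|_{s=0}\,r(g\exp(s\xi))$, where
$s$ is real. A complex subspace of $\fg$ on which $\lambda$ does not vanish
contains some $\xi$ with $\operatorname{Re}\lambda(\xi)<0$, and then
$g\exp(s\xi)\in B$ for small $s>0$. For the subspace $\fk$ this would give
$g.C=g\exp(s\xi).C\subset Y$, although $g.C$ meets $\partial Y$. So
$\lambda(\fk)=0$. For the subspace $\fg_x$ with $x\in C\setminus S_\lambda$ it
gives $g.x=g\exp(s\xi).x\in Y$.
\end{proof}

\subsection{The estimate in the equal rank case}
Suppose that $K$ and $G$ have the same rank, and take roots with respect to a
Cartan subalgebra $\ft\subset\fk\cap\fq$ of $\fg$. Let $e_\alpha$ span the root
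space of $\alpha$, and let $\Phi$ be the set of roots which belong neither to
$\fk$ nor to $\fq$. It is non-empty since $C\neq Z$. For $\alpha\in\Phi$ put
$$
\At(\alpha):=\{\beta:\ \beta\text{ is a root of }\fk\text{ and }
\alpha-\beta\text{ is a root of }\fq\}\,,\qquad
d_{ma}:=\min_{\alpha\in\Phi}|\At(\alpha)|\,.
$$
These are the invariants of \cite{HHL}. There $\Phi$ is defined by means of the
Lie algebra $\fj$ of the stabilizer of $C$, and it is also required that $\beta$
not belong to $\fq$ and that $\alpha-\beta$ not belong to $\fj$. This makes no
difference, because $\fq$ and $\fj$ are subalgebras with
$\fk\subset\fj\subset\fk+\fq$.

\begin{theorem}\label{codim}
In the equal rank case $S_\lambda$ has codimension at least $d_{ma}$ in $C$ at
each of its points.
\end{theorem}
\begin{proof}
Since $K$ permutes the sets $S_\lambda$, we may assume that the point is $z$.
Then $\lambda$ vanishes on $\fk+\fq$. Order the root lattice lexicographically
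and let $\alpha$ be the largest root with $\lambda(e_\alpha)\neq0$. Then
$\alpha\in\Phi$. Consider the equations \eqref{equations} for
$\zeta=e_{\alpha-\beta}$ with $\beta\in\At(\alpha)$. Their derivatives at $k=1$
in the directions $e_{\beta'}$, $\beta'\in\At(\alpha)$, form the matrix
$$
\bigl(\lambda([e_{\beta'},e_{\alpha-\beta}])\bigr)_{\beta,\beta'}\,.
$$
For $\beta'=\beta$ the bracket is a non-zero multiple of $e_\alpha$. For
$\beta'>\beta$ it has weight greater than $\alpha$ and is annihilated by
$\lambda$. The matrix is thus triangular and invertible, so these
$|\At(\alpha)|\ge d_{ma}$ equations have independent differentials at $1$.
\end{proof}

\begin{corollary}
Let $D$ be a flag domain which is not holomorphically convex. Put
$d=\max(1,d_{ma})$ in the equal rank case and $d=1$ otherwise. Then every
supporting cycle at $p\in\partial Y$ contains arbitrarily small embedded
$d$-dimensional polydisks $\Delta$ centered at $p$ with
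$\Delta\setminus\{p\}\subset Y$. In particular, $D$ is pseudoconcave of
degree $d$.
\end{corollary}
\begin{proof}
Let $g.C$ be the supporting cycle and $\lambda$ as in Proposition \ref{dense}.
The point $p$ lies on the analytic set $g.S_\lambda$, whose codimension in $g.C$
is at least $d$. In local coordinates on $g.C$ centered at $p$, a generic
$d$-dimensional linear subspace therefore has $p$ as an isolated point of
intersection with $g.S_\lambda$. Any small polydisk about $p$ in this subspace
has the required property.
\end{proof}

\begin{thebibliography}{FHW}
\bibitem[Ak]{Ak} E. Akyildiz, A vector field with one zero on $G/P$,
Proc. Amer. Math. Soc. 67 (1977), 32--34.
\bibitem[A]{A} A. Andreotti, Th\'eor\`emes de d\'ependance alg\'ebrique sur les
espaces complexes pseudo-concaves, Bull. Soc. Math. France 91 (1963), 1--38.
\bibitem[FHW]{FHW} G. Fels, A. Huckleberry and J. A. Wolf, \emph{Cycle Spaces of
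Flag Domains}, Progress in Mathematics 245, Birkh\"auser, 2006.
\bibitem[GRT]{GRT} P. Griffiths, C. Robles and D. Toledo, Quotients of
non-classical flag domains are not algebraic, arXiv:1303.0252.
\bibitem[Ha]{Ha} T. Hayama, Cycle connectivity and pseudoconcavity of flag
domains, arXiv:1501.01768.
\bibitem[HHL]{HHL} T. Hayama, A. Huckleberry and Q. Latif, Pseudoconcavity of
flag domains: the method of supporting cycles, Math. Ann. 375 (2019), 671--685;
arXiv:1711.09333.
\bibitem[He]{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.
\bibitem[HHS]{HHS} J. Hong, A. Huckleberry and A. Seo, Normal bundles of cycles
in flag domains, arXiv:1807.07311.
\bibitem[HS]{HS} J. Hong and A. Seo, Ampleness of normal bundles of base cycles
in flag domains, arXiv:2310.16521.
\bibitem[Hu]{Hu} A. Huckleberry, Remarks on homogeneous manifolds satisfying Levi
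conditions, arXiv:1003.5971.
\bibitem[K]{K} J. Koll\'ar, Neighborhoods of subvarieties in homogeneous spaces,
arXiv:1308.5603.
\bibitem[S]{S} R. Steinberg, Regular elements of semisimple algebraic groups,
Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem[W]{W} J. A. Wolf, The action of a real semisimple group on a complex
flag manifold, I, Bull. Amer. Math. Soc. 75 (1969), 1121--1237.
\end{thebibliography}
\end{document}
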